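\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cW}{{\cal W}}

\title{Reconstruction of the walks and the sceneries from the limits of the random rewards schema}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stable process in random scenery $\Delta$ of Kesten and Spitzer describes, on large scales, the fortune of a user who walks on a line of random rewards. We prove that a single path of $\Delta$ determines, up to reflection, both the limiting trajectory of the user and the limiting scenery. This holds for all indices $1<\alpha\leq 2$ of the walk and $0<\beta\leq 2$ of the scenery. If only the total fortune of finitely many users is observed, each of them is still recovered.\\
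For a Brownian trajectory, we identify the natural filtration of $\Delta$ and solve its prediction problem. For a Brownian scenery, the reconstruction survives the addition of an independent fractional noise, which may be rougher than $\Delta$. Finally, for $\beta<2$, we determine exactly what remains of the users in the stable self-similar process obtained when their number goes to infinity.
\end{abstract}

\section{Introduction}
\subsection{Motivations}
Much of the work on self-similar processes with stationary increments looks for concrete mechanisms that produce them. A basic one is due to Kesten and Spitzer \cite{KS79}. Each integer carries a random reward, and a user performing a random walk collects the reward of a site at each visit. After rescaling, the fortune of the user converges to
$$\Delta(t)=\int_{\bbR}L_t(x)\,\dd W(x),$$
where $L$ is the local time of the limiting trajectory $Y$ and $W$ is the limiting scenery. The same process describes a tracer in a stratified porous medium \cite{MM80}. Cohen and Samorodnitsky \cite{CS06} added up the fortunes of many independent users, and showed that this {\it random rewards schema} converges to a stable self-similar process $\Gamma$. Dombry and Guillotin-Plantard \cite{DG09} extended the convergence to walks attracted to any stable law of index $\alpha\in(1,2]$.

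We study the inverse problem: can the mechanism be read off from the process that it produces? Before rescaling, this is the {\it scenery reconstruction problem}, surveyed in \cite{Ke98,HS06}. Matzinger \cite{Ma05} proved that the colours seen by a simple random walk determine almost every two-colour scenery, up to shift and reflection. Walks with bounded jumps and observations with errors are treated in \cite{LMM04,MR03}. These methods read the colours one at a time and search the record for long words. No such operation survives in the scaling limit, where $\dd W$ is a white noise and only its integral along the trajectory is seen.

The closest result in continuous time is due to Burdzy \cite{Bu93}, who recovered both Brownian motions, up to sign, from the iterated Brownian motion $W(Y(t))$. There, two visits to the same place give the same observation. For $\Delta$ they only give correlated increments, and for a Brownian scenery this correlation does not improve on zooming in. In that case $\Delta$ has the covariance of a fractional Brownian motion, and normalised sums of independent copies converge to one. To the best of our knowledge, the reconstruction problem for $\Delta$ has not been solved before for any value of the parameters.

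We solve it for all values, and for any finite number of users. For a Brownian scenery the idea is the following. On a fine grid, the quadratic variation of $\Delta$ is nearly deterministic. Its fluctuations behave like the fortune of the {\it same} user in a {\it new} scenery, and each finer grid supplies another one. One observation therefore contains infinitely many experiments on the same trajectory, and their variance reveals the self-intersections of $Y$. For a scenery with jumps, the power variations isolate the jumps one by one.

Two earlier ideas are related to these arguments. Khoshnevisan and Lewis \cite{KL99} found that the fluctuations of the variations of iterated Brownian motion are described by a Brownian motion in Brownian scenery. The fact that high power variations see the individual jumps of the driving noise is known for L\'evy moving averages \cite{BLP17}.

The model and the results are stated in the next subsection. Section 2 contains a law of large numbers for local times, and shows how trajectories are recovered from local times. Section 3 deals with Brownian sceneries and Section 4 with sceneries having jumps. The prediction formula is proved in the last section.

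\subsection{Model and results}
Let $Y$ be a strictly stable L\'evy process of index $\alpha\in(1,2]$, with c\`adl\`ag paths and $Y(0)=0$. Let $L_t(x)$ be its jointly continuous local time. Let $W=(W(x))_{x\in\bbR}$ be an independent two-sided strictly stable L\'evy process of index $\beta\in(0,2]$, with $W(0)=0$. Neither process is deterministic. We write $W(A)$ for the increment of $W$ over an interval $A$, and we set
$$\kappa=1-\frac1\alpha,\qquad \delta=\kappa+\frac1{\alpha\beta}.$$
The {\it stable process in random scenery}
\begin{equation}\label{delta}
\Delta(t)=\int_{\bbR}L_t(x)\,\dd W(x),\qquad t\geq0,
\end{equation}
is continuous, $\delta$-self-similar and has stationary increments. It is the limit in law of $n^{-\delta}\sum_{k\leq nt}\xi_{S_k}$ when the walk $S$ and the i.i.d.\ scenery $\xi$ are in the normal domains of attraction of $Y(1)$ and $W(1)$, see \cite{KS79}.

Let $(Y^{(i)},W^{(i)})$, $1\leq i\leq m$, be independent copies of $(Y,W)$, with local times $L^{(i)}$ and fortunes $\Delta^{(i)}$. The total fortune of the $m$ users is
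$$X_m=\Delta^{(1)}+\cdots+\Delta^{(m)}.$$
Two operations leave $X_m$ unchanged. We can relabel the users, and we can {\it reflect} a pair $(Y,W)$, that is, replace it by $(-Y,\check W)$ with $\check W(A)=W(-A)$. We use them to arrange that
$$0<\hat Y^{(1)}(1)<\cdots<\hat Y^{(m)}(1),$$
and we call the resulting pairs $(\hat Y^{(i)},\hat W^{(i)})$ {\it normalised}.

We say that a random element $V$ is {\it determined by} $U$ if $V=\Psi(U)$ almost surely for some Borel map $\Psi$. This map may depend on the parameters of the model. Our main result says that the two operations above are the only ambiguities.

\begin{theo}\label{theo1}
Let $1<\alpha\leq2$, $0<\beta\leq2$ and $m\geq1$. The normalised pairs $(\hat Y^{(i)},\hat W^{(i)})$, $1\leq i\leq m$, are determined by $(X_m(t))_{t\geq0}$.
\end{theo}

\noindent{\bf Remark: }The theorem transfers to discrete models. Suppose that $(Y_n,\Delta_n)$ converges jointly in law to $(Y,\Delta)$, where $Y_n$ is a rescaled walk and $\Delta_n$ is its rescaled fortune, possibly observed with a vanishing error. A Borel function is a limit in probability of continuous ones. Hence, for $t,\varepsilon>0$, there is a continuous functional $\Psi$ such that
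$$\limsup_{n\to\infty}\ \bbP\Big(\big|\Psi(\Delta_n)-|Y_n(t)|\big|\geq\varepsilon\Big)\leq\varepsilon.$$
The user is thus located without reading any individual reward.

When the trajectory is Brownian, the reconstruction can be done in real time. This identifies the natural filtration of $\Delta$.

\begin{theo}\label{theo2}
Let $\alpha=2$, $0<\beta\leq2$ and $T>0$. Let $(\hat Y,\hat W)$ be the pair $(Y,W)$, reflected if necessary so that $\hat Y(T)>0$, and let $\hat O$ be the interior of $\hat Y([0,T])$. Then $(\Delta(t))_{t\leq T}$ and
$$\Big((\hat Y(t))_{t\leq T},\ (\hat W(x)1_{\{x\in\hat O\}})_{x\in\mathbb{Q}}\Big)$$
determine each other.
\end{theo}

The best predictor of this non-Gaussian process with long memory is therefore explicit.

\begin{cor}\label{cor1}
Let $\alpha=2$ and $1<\beta\leq2$. Let $q_r$ be the density of $Y(r)$ and $G_s=\int_0^sq_r\,\dd r$. For all $T,s>0$,
\begin{equation}\label{pred}
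\bbE\big[\Delta(T+s)-\Delta(T)\,\big|\,\Delta(t),\,t\leq T\big]=\int_{Y([0,T])}G_s(x-Y(T))\,\dd W(x).
\end{equation}
\end{cor}

For Brownian sceneries, the observation need not be exact.

\begin{theo}\label{theo3}
Let $\beta=2$. Let $B$ be a fractional Brownian motion of arbitrary variance, independent of all the users, whose index satisfies
\begin{equation}\label{hurst}
\frac34-\frac1{4\alpha}<H<1.
\end{equation}
Then the normalised pairs $(\hat Y^{(i)},\hat W^{(i)})$, $1\leq i\leq m$, are determined by $(X_m(t)+B(t))_{t\geq0}$.
\end{theo}

\noindent{\bf Remark: }Here $\delta=1-\frac1{2\alpha}$ lies inside the range (\ref{hurst}). For $H=\delta$, the process $B$ is the limit of the random rewards schema, so a user can be picked out of an infinite crowd. For $H<\delta$, the noise dominates the signal on small scales. We do not know whether the lower bound in (\ref{hurst}) is optimal.

We finally let the number of users go to infinity. By \cite{DG09}, $m^{-1/\beta}X_m$ converges in law to a $\beta$-stable $\delta$-self-similar process $\Gamma$ with stationary increments. For $\beta=2$ it is a fractional Brownian motion. Suppose that $\beta<2$. Let $\lambda$ be the L\'evy measure of $W$ and let $a(x)=W(x)-W(x-)$. By the L\'evy--It\^o decomposition, there are constants $b_\varepsilon$ such that almost surely, for all intervals $A=(x,y]$,
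\begin{equation}\label{ito}
W(A)=\lim_{\varepsilon\to0}\Big(\sum_{z\in A,\ |a(z)|>\varepsilon}a(z)+b_\varepsilon|A|\Big).
\end{equation}
Let $(a_j,x_j,Y_j)$ be the points of a Poisson process with intensity $\lambda(\dd a)\,\dd x\,\bbP(Y\in\cdot)$, and let $L_j(t)$ be the local time of $Y_j$ at $x_j$. The integral representation of $\Gamma$ given in \cite{DG09} can be written
\begin{equation}\label{gamma}
\Gamma(t)=\lim_{\varepsilon\to0}\Big(\sum_{|a_j|>\varepsilon}a_jL_j(t)+b_\varepsilon t\Big),
\end{equation}
with convergence in probability. In this formula the $j$-th user appears through one exceptional reward $a_j$, and through the time spent on it. These data, and nothing else, can be recovered.

\begin{theo}\label{theo4}
Let $0<\beta<2$ and $T>0$. The process $(\Gamma(t))_{t\leq T}$ defined by (\ref{gamma}) and the point process $\big\{\big(a_j,(L_j(t))_{t\leq T}\big):\ L_j(T)>0\big\}$ determine each other.
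\end{theo}

\section{Local times and trajectories}
\subsection{Preliminaries: moments and a law of large numbers}
The letters $C$ and $c$ denote positive constants which may change from line to line. We use the following classical facts, see \cite{Be96}. The local time satisfies the occupation formula
$$\int_0^\infty g(s,Y(s))\,\dd s=\int_{\bbR}\dd x\int_0^\infty g(s,x)\,\dd L_s(x),\qquad g\geq0.$$
The process $h^{-1/\alpha}Y(h\,\cdot)$ has the law of $Y$, and its local time is $h^{-\kappa}L_{ht}(h^{1/\alpha}x)$. The variable $L_1(0)$ is almost surely positive and has moments of all orders. Finally, $\bbP(\sup_{t\leq1}|Y(t)|\geq x)\leq Cx^{-\alpha}$.

If $x$ is at positive distance from $Y([s,t])$, then $L_t(x)=L_s(x)$, by the occupation formula and continuity. The jump times of $Y$ are countable, so they carry no local time. Hence, almost surely,
\begin{equation}\label{carried}
\mbox{for every $x$, the measure $\dd L_s(x)$ is carried by $\{s:Y(s)=x\}$.}
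\end{equation}
Applying the Markov property at the hitting time of $x$, we get for every $q>0$
\begin{equation}\label{moments}
\bbP(L_1(x)>0)+\bbE\big[L_1(x)^q\big]\leq C_q(1+|x|)^{-\alpha},
\end{equation}
which is integrable in $x$. If $Y'$ is an independent copy of $Y$, then $\bbP(Y'(s)=x')=0$ for $s>0$. So, for fixed $x$ and $x'$,
\begin{equation}\label{singular}
\int_0^\infty1_{\{Y'(s)=x'\}}\,\dd L_s(x)=0\quad\mbox{a.s.}
\end{equation}

For a bounded Borel function $w$ with compact support, put $L[w](x)=\int w(s)\,\dd L_s(x)$. Its Fourier transform is $\int w(s)e^{\ii\zeta Y(s)}\dd s$, and $|\bbE e^{\ii\zeta Y(t)}|=e^{-ct|\zeta|^\alpha}$. For deterministic $w,w'\geq0$, Plancherel's formula therefore gives
\begin{equation}\label{energy}
\bbE\,\langle L[w],L[w']\rangle\leq C\iint w(s)w'(t)|t-s|^{-1/\alpha}\,\dd s\,\dd t,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\bbR)$.

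In the sequel the mesh $h$ tends to $0$ along the powers of $1/2$. A {\it dyadic time} is a multiple of one of these powers. We write
$$D_kf=f((k+1)h)-f(kh),\qquad \ell_k(x)=L_{(k+1)h}(x)-L_{kh}(x).$$
We also set
$$c_p=\bbE\int_{\bbR}L_1(x)^p\,\dd x,\qquad \rho(z)=\bbE\int_{\bbR}L_1(x)L_1(x+z)\,\dd x,\qquad \rho_h(z)=h^{-\frac1{2\alpha}}\rho(h^{-\frac1\alpha}z).$$
Since $\int L_1=1$, we have $\int\rho=1$ and $0<\|\rho\|_2\leq\bbE\|L_1\|_2<\infty$.

\begin{pr}\label{prLLN}
Let $t$ be a dyadic time. As $h\to0$, for every $p\in(1,2)$,
\begin{equation}\label{lln1}
\bbE\int_{\bbR}\Big|h^{(1-p)\kappa}\sum_{0\leq kh<t}\ell_k(x)^p-c_pL_t(x)\Big|^2\dd x\longrightarrow0.
\end{equation}
Moreover,
\begin{equation}\label{lln2}
\bbE\iint_{\bbR^2}\Big|h^{-\frac{1+\kappa}2}\sum_{0\leq kh<t}\ell_k(x)\ell_k(y)-L_t(x)\rho_h(y-x)\Big|^2\dd x\,\dd y\longrightarrow0.
\end{equation}
\end{pr}

Scalar statements of this kind are well known, see for instance \cite{Ja98}. We deduce both limits from one lemma with values in a Hilbert space.

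\begin{lem}\label{lemLLN}
Let $\psi$ be a random function from $\bbR$ to a separable Hilbert space, depending measurably on $(Y(t))_{t\leq1}$, such that
$$\bbE\int_{\bbR}\big(\|\psi(x)\|+\|\psi(x)\|^2\big)\dd x<\infty,\qquad\bbE\int_{\bbR}\psi(x)\,\dd x=0.$$
Let $\psi_k$ be the same functional of $(Y(k+t)-Y(k))_{t\leq1}$. Then
$$\bbE\int_{\bbR}\Big\|\sum_{k=0}^{n-1}\psi_k(x-Y(k))\Big\|^2\dd x=o(n^{1+\kappa}).$$
\end{lem}
{\it Proof:}\ \ The Fourier transform of the sum is $\sum_ke^{\ii\zeta Y(k)}\widehat\psi_k(\zeta)$. For $j<k$, the increments of $Y$ over $[j,j+1]$, $[j+1,k]$ and $[k,k+1]$ are independent. The expected scalar product of the terms $j$ and $k$ thus has modulus at most
$$e^{-c(k-j-1)|\zeta|^\alpha}\,\|\bbE\widehat\psi(\zeta)\|\ \bbE\|\widehat\psi(\zeta)\|.$$
By Plancherel's formula, the quantity to be estimated is at most
$$Cn+Cn\int_{\bbR}\sum_{l=0}^{n-1}e^{-cl|\zeta|^\alpha}\|\bbE\widehat\psi(\zeta)\|\ \bbE\|\widehat\psi(\zeta)\|\,\dd\zeta.$$
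Fix $\varepsilon\in(0,1)$. On $|\zeta|>\varepsilon$ the geometric sum is bounded, and $\int\bbE\|\widehat\psi\|^2<\infty$. This region contributes at most $C_\varepsilon n$. On $|\zeta|\leq\varepsilon$ we use
$$\bbE\|\widehat\psi(\zeta)\|\leq\bbE\int\|\psi\|,\qquad\sum_{l<n}\int_{-1}^1e^{-cl|\zeta|^\alpha}\dd\zeta\leq Cn^\kappa.$$
This region contributes at most $Cn^{1+\kappa}\sup_{|\zeta|\leq\varepsilon}\|\bbE\widehat\psi(\zeta)\|$. The function $\bbE\widehat\psi$ is continuous and vanishes at $0$, and the lemma follows. $\Box$

\noindent{\it Proof of Proposition \ref{prLLN}:}\ \ Put $n=t/h$ and $\tilde Y=h^{-1/\alpha}Y(h\,\cdot)$. We apply the lemma to $\tilde Y$.

For (\ref{lln1}), take $\psi(x)=L_1(x)^p-c_pL_1(x)$. The hypotheses hold by (\ref{moments}). At the point $h^{1/\alpha}x$, the difference in (\ref{lln1}) equals $h^\kappa\sum_{k<n}\psi_k(x-\tilde Y(k))$. Since $2\kappa+1/\alpha=1+\kappa$, the left side of (\ref{lln1}) is $h^{1+\kappa}o(n^{1+\kappa})=o(1)$.

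For (\ref{lln2}), let $\psi(x)$ be the element of $L^2(\dd z)$ defined by
$$\psi(x)(z)=L_1(x)L_1(x+z)-L_1(x)\rho(z).$$
We have $\|\psi(x)\|\leq L_1(x)(\|L_1\|_2+\|\rho\|_2)$, and $\|L_1\|_2^4\leq\int L_1^3$ by the Cauchy--Schwarz inequality. So the hypotheses hold again. At the point $(h^{1/\alpha}x,h^{1/\alpha}(x+z))$, the difference in (\ref{lln2}) equals
$$h^{\kappa-\frac1{2\alpha}}\sum_{k<n}\psi_k(x-\tilde Y(k))(z).$$
The Jacobian is $h^{2/\alpha}$, so the left side of (\ref{lln2}) is also $h^{1+\kappa}o(n^{1+\kappa})=o(1)$. $\Box$

\subsection{From the local times to the trajectories}
We treat two settings together:
\begin{itemize}
\item[(a)] the time interval is $I=[0,\infty)$, and $\alpha$ and $m$ are arbitrary;
\item[(b)] the time interval is $I=[0,T]$, with $\alpha=2$ and $m=1$.
\end{itemize}
The normalisation is that of Theorem \ref{theo1} in setting (a), and that of Theorem \ref{theo2} in setting (b). Let $C(I)$ be the space of continuous functions on $I$, with locally uniform convergence. For $f,g\in C(I)$ vanishing at $0$, we write $f\preceq g$ if $g-f$ is non-decreasing. Define
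$$\gamma^{(i)}(x)=(L^{(i)}_t(x))_{t\in I}\in C(I),\qquad O^{(i)}=\{x:\gamma^{(i)}(x)\neq0\},\qquad\cC=\bigcup_{i=1}^m\gamma^{(i)}(O^{(i)}).$$
Thus $\cC$ is the set of all non-zero local time processes, with no indication of the user or of the place that they come from.

\begin{pr}\label{prRigid}
There is an event of probability one with the following properties.
\begin{itemize}
\item[(i)] If $x\in O^{(i)}$, $y\in O^{(j)}$ and $\gamma^{(j)}(y)\preceq\gamma^{(i)}(x)$, then $(j,y)=(i,x)$.
\item[(ii)] Two outcomes in this event with the same set $\cC$ have the same normalised trajectories on $I$.
\end{itemize}
\end{pr}

We first show that each user is sometimes alone in any given bounded region.

\begin{lem}\label{lemAlone}
Almost surely, for every $j$ and every $R>0$, there are times $s<t$ such that $L^{(j)}_t>L^{(j)}_s$ on $[-R,R]$ and $\inf_{[s,t]}|Y^{(i)}|>R$ for all $i\neq j$.
\end{lem}
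{\it Proof:}\ \ Fix $j$, and let $E_R$ be the event in the statement. These events decrease with $R$, and by scaling they all have the same probability. It is thus enough to show that their union has probability one.

The measure $\dd L^{(j)}_s(0)$ is non-zero and has no atoms. By (\ref{singular}), it gives no mass to the zeros of the other trajectories. So there is a time $s$ such that $Y^{(i)}(s)\neq0$ for all $i\neq j$, and $L^{(j)}_t(0)>L^{(j)}_s(0)$ for all $t>s$. By right-continuity, the other trajectories stay away from $0$ on some interval $[s,t]$. By continuity of the local time in space, $E_R$ occurs for $R$ small enough. $\Box$

\noindent{\it Proof of Proposition \ref{prRigid}:}\ \ For $i=j$, assertion (i) follows from (\ref{carried}). For $i\neq j$, apply Lemma \ref{lemAlone} with $R>\max(|x|,|y|)$. On the interval $[s,t]$ that it provides, $\gamma^{(j)}(y)$ increases while $\gamma^{(i)}(x)$ is constant. This proves (i).

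Each $O^{(i)}$ is an open interval. In setting (a), it is $\bbR$ by Lemma \ref{lemAlone}. In setting (b), it is the interior of $Y([0,T])$, because Brownian local time is positive there by the Ray--Knight theorem \cite{RY99}.

The map $\gamma^{(i)}$ is continuous, tends to $0$ at both ends of $O^{(i)}$, and is injective on $O^{(i)}$ by (i). It therefore extends to a continuous injection of the one-point compactification of $O^{(i)}$. Hence it is a homeomorphism from $O^{(i)}$ onto a closed subset of $C(I)\setminus\{0\}$. By (i), these $m$ subsets are disjoint. They are thus the connected components of $\cC$.

Consider two outcomes with the same $\cC$, and match their users through the components of $\cC$. Let $(Y,L,\gamma,O)$ and $(Y',L',\gamma',O')$ be two matched users. Then $\varphi=(\gamma')^{-1}\circ\gamma$ is a homeomorphism from $O$ onto $O'$, and
$$L'_t(\varphi(x))=L_t(x),\qquad t\in I,\ x\in O.$$
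By (\ref{carried}), applied to both users, $\dd L_s(x)$ is carried by the times at which $Y(s)=x$ and $Y'(s)=\varphi(x)$. Integrating in $x$ and using the occupation formula, we get $Y'(s)=\varphi(Y(s))$ for almost every $s\in I$.

Let $\nu$ be the measure on $O$ defined by $\nu(A)=|\varphi(A)|$. For Borel $A\subset O$ and $t\in I$,
$$\int_AL_t(x)\,\dd x=\int_0^t1_A(Y(s))\,\dd s=\int_0^t1_{\varphi(A)}(Y'(s))\,\dd s=\int_AL_t(x)\,\nu(\dd x).$$
So $\nu$ is Lebesgue measure. A homeomorphism between intervals that preserves Lebesgue measure has the form $\varphi(x)=\pm x+x_0$. By right-continuity, and by continuity at $T$ in setting (b), $Y'=\pm Y+x_0$ on $I$. Both paths start from $0$, so $x_0=0$. $\Box$

The next standard lemma turns such uniqueness statements into measurability statements. All our random elements are defined on a canonical path space, which is a standard Borel space.

\begin{lem}\label{lemLusin}
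Let $U$ and $V$ be Borel maps from a standard Borel probability space to standard Borel spaces. Suppose that, on a Borel set $\Omega_0$ of probability one, $U(\omega)=U(\omega')$ implies $V(\omega)=V(\omega')$. Then $V$ is determined by $U$.
\end{lem}
{\it Proof:}\ \ For a Borel set $A$, the images under $U$ of $\Omega_0\cap\{V\in A\}$ and $\Omega_0\cap\{V\notin A\}$ are disjoint analytic sets. By Lusin's separation theorem \cite[Theorem 14.7]{Ke95}, a Borel set $A'$ contains the first and avoids the second. Then $\{V\in A\}$ and $\{U\in A'\}$ agree on $\Omega_0$. $\Box$

\section{Brownian sceneries \\ Proof of Theorems \ref{theo1} and \ref{theo2} for $\beta=2$, and of Theorem \ref{theo3}}
In this section $\beta=2$, so that $2\delta=1+\kappa=2-1/\alpha$. Multiplying by a constant, we assume that $W(1)$ has variance $1$. We put $X=X_m+B$, where $B$ is either zero or as in Theorem \ref{theo3}. In setting (b), $B=0$.

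The sceneries define an isonormal Gaussian process $\cW$ on the space $\cH=L^2(\bbR)^m$, and
$$X_m(t)=\cW({\bf L}_t),\qquad{\bf L}_t=(L^{(1)}_t,\ldots,L^{(m)}_t)\in\cH.$$

\subsection{Fluctuations of the quadratic variation}
\begin{pr}\label{prQV}
For dyadic times $s<t$, let
$$Q_h=h^{-\delta}\sum_{s\leq kh<t}\Big((D_kX)^2-\bbE\big[(D_kX)^2\big]\Big).$$
Then, as $h\to0$,
\begin{equation}\label{weak}
e^{\ii Q_h}\longrightarrow\exp\big(-\|\rho\|_2^2\,\|{\bf L}_t-{\bf L}_s\|_{\cH}^2\big)\quad\mbox{weakly in }L^2(\bbP).
\end{equation}
\end{pr}

The left side of (\ref{weak}) is a function of the observation, while the right side is a function of the trajectories. We split the proof into two lemmas and a Gaussian computation. Set
$$Q'_h=h^{-\delta}\sum_{s\leq kh<t}\Big((D_kX_m)^2-\|D_k{\bf L}\|_{\cH}^2\Big),\qquad F_h=h^{-\delta}\sum_{s\leq kh<t}D_k{\bf L}\otimes D_k{\bf L}.$$
We regard $F_h$ as a symmetric operator of finite rank on $\cH$. We shall use two elementary bounds. By (\ref{energy}),
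\begin{equation}\label{cov}
0\leq\bbE\langle\ell_k,\ell_l\rangle\leq Ch^{2\delta}(1+|k-l|)^{-1/\alpha}.
\end{equation}
For $a>0$ and small $h$,
\begin{equation}\label{sum}
\sum_{0\leq k,l<t/h}(1+|k-l|)^{-a}\leq C(h^{-1}+h^{a-2})|\log h|.
\end{equation}

\begin{lem}\label{lemNoise}
The difference $Q_h-Q'_h$ tends to $0$ in $L^2(\bbP)$.
\end{lem}
{\it Proof:}\ \ The difference is the sum of three centred terms. The first is
$$h^{-\delta}\sum_k\big(\|D_k{\bf L}\|_{\cH}^2-\bbE\|D_k{\bf L}\|_{\cH}^2\big).$$
The variables $\|D_k{\bf L}\|_{\cH}^2$ are independent, with the law of $h^{2\delta}\|{\bf L}_1\|_{\cH}^2$. This term therefore has variance $O(h^{2\delta-1})=O(h^\kappa)$.

The other two terms involve the noise, which satisfies
$$|\bbE[D_kB\,D_lB]|\leq Ch^{2H}(1+|k-l|)^{2H-2}.$$
By (\ref{sum}), the variance of $h^{-\delta}\sum_k(D_kB)^2$ is at most
$$C\big(h^{4H-1-2\delta}+h^{2-2\delta}\big)|\log h|.$$
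This tends to $0$, since (\ref{hurst}) says that $4H>1+2\delta$. Next, $\bbE[D_kX_m\,D_lX_m]=m\,\bbE\langle\ell_k,\ell_l\rangle$. By independence, (\ref{cov}) and (\ref{sum}), the variance of $2h^{-\delta}\sum_kD_kX_m\,D_kB$ is at most
$$C\big(h^{2H-1}+h^{1/\alpha}\big)|\log h|.$$
This also tends to $0$, since (\ref{hurst}) implies $H>1/2$. $\Box$

\begin{lem}\label{lemOp}
Let $v=\|\rho\|_2^2\,\|{\bf L}_t-{\bf L}_s\|_{\cH}^2$. The Hilbert--Schmidt norm and the operator norm of $F_h$ satisfy, in probability,
$$\|F_h\|_{\rm HS}^2\longrightarrow v,\qquad\|F_h\|_{\rm op}\longrightarrow0.$$
\end{lem}
{\it Proof:}\ \ View $F_h$ as an $m\times m$ matrix of integral operators on $L^2(\bbR)$. Distinct users are independent. So, by (\ref{cov}) and (\ref{sum}), an off-diagonal block has expected squared Hilbert--Schmidt norm
$$h^{-2\delta}\sum_{k,l}\big(\bbE\langle\ell_k,\ell_l\rangle\big)^2\leq C\big(h^\kappa+h^{1/\alpha}\big)|\log h|\longrightarrow0.$$
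By (\ref{lln2}), up to an error whose Hilbert--Schmidt norm tends to $0$ in probability, the $i$-th diagonal block has kernel
$$\big(L^{(i)}_t(x)-L^{(i)}_s(x)\big)\,\rho_h(y-x).$$
This kernel has Hilbert--Schmidt norm $\|\rho\|_2\|L^{(i)}_t-L^{(i)}_s\|_2$. It is a convolution followed by a multiplication, so its operator norm is at most $\|L^{(i)}_t\|_\infty\|\rho_h\|_1=\|L^{(i)}_t\|_\infty h^{\frac1{2\alpha}}$. $\Box$

\noindent{\it Proof of Proposition \ref{prQV}:}\ \ By Lemma \ref{lemNoise}, we may replace $Q_h$ by $Q'_h$, which depends only on the trajectories and the sceneries. Condition on the trajectories. Let $\mu_j$ be the non-zero eigenvalues of $F_h$, with orthonormal eigenvectors $e_j$. Then
$$Q'_h=\sum_j\mu_j\big(\cW(e_j)^2-1\big),$$
and the $\cW(e_j)$ are independent standard normal variables. For a deterministic $g\in\cH$, the conditional expectation of $e^{\ii Q'_h+\ii\cW(g)}$ is therefore
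$$\exp\Big(-\frac12\big\langle(1-2\ii F_h)^{-1}g,g\big\rangle_{\cH}\Big)\prod_je^{-\ii\mu_j}(1-2\ii\mu_j)^{-1/2}.$$
For small $\mu$ we have $-\ii\mu-\frac12\log(1-2\ii\mu)=-\mu^2+O(|\mu|^3)$. By Lemma \ref{lemOp}, the conditional expectation converges in probability to $e^{-\|g\|_{\cH}^2/2}e^{-v}$. It is bounded by $1$. Hence, for every bounded function $\Phi$ of the trajectories,
$$\bbE\big[e^{\ii Q'_h}\,\Phi\,e^{\ii\cW(g)}\big]\longrightarrow\bbE\big[e^{-v}\,\Phi\,e^{\ii\cW(g)}\big].$$
The variables $\Phi\,e^{\ii\cW(g)}$ span a dense subspace of the square integrable functions of the trajectories and the sceneries. Since $|e^{\ii Q'_h}|=1$, this proves (\ref{weak}). $\Box$

\subsection{Recovery of the trajectories}
The square integrable functions of $(X(t))_{t\in I}$ form a closed subspace of $L^2(\bbP)$, and such a subspace is weakly closed. By Proposition \ref{prQV}, the observation thus determines $\|{\bf L}_t-{\bf L}_s\|_{\cH}$ for all dyadic $s,t\in I$. Since ${\bf L}_0=0$, by polarisation it determines
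$$K(s,t)=\langle{\bf L}_s,{\bf L}_t\rangle_{\cH}=\int_0^s\sum_{i=1}^mL^{(i)}_t\big(Y^{(i)}(r)\big)\,\dd r.$$
By Proposition \ref{prRigid} and Lemma \ref{lemLusin}, it remains to show that, on an event of probability one, $\cC$ can be found from these numbers.

The function $K$ is continuous, so it is known for all $s,t\in I$. Its right derivative in $s$ gives
$$u(r)=\sum_{i=1}^m\gamma^{(i)}\big(Y^{(i)}(r)\big)\in C(I),\qquad r\in I,$$
the value at $r=T$ in setting (b) being obtained by continuity. In setting (b), $\cC=u(I)\setminus\{0\}$ and we are done.

In setting (a), we have to separate the users. Let $\cU$ be the closure of $u(I)$. We claim that
\begin{equation}\label{minimal}
\cC\mbox{ is the set of minimal elements of }\ \cU\setminus\{0\}\ \mbox{ for the order}\preceq.
\end{equation}
First, $\cC\subset\cU$. Indeed, fix $j$ and $x$, and take $R>|x|$. By Lemma \ref{lemAlone} and (\ref{carried}), there is a time $r$ with $Y^{(j)}(r)=x$ and $|Y^{(i)}(r)|>R$ for all $i\neq j$. As $R\to\infty$, the corresponding $u(r)$ converge to $\gamma^{(j)}(x)$.

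Next, put $\gamma^{(i)}(\infty)=0$. The sums $\sum_i\gamma^{(i)}(x_i)$, with $x_i\in\bbR\cup\{\infty\}$, form a compact set, which therefore contains $\cU$. So every non-zero element of $\cU$ dominates an element of $\cC$, and every minimal element belongs to $\cC$.

Conversely, let $f\in\cU\setminus\{0\}$ satisfy $f\preceq\gamma^{(i)}(x)$. Then $\gamma^{(j)}(y)\preceq f\preceq\gamma^{(i)}(x)$ for some $(j,y)$. Proposition \ref{prRigid}(i) gives $(j,y)=(i,x)$, and so $f=\gamma^{(i)}(x)$. This proves (\ref{minimal}). The normalised trajectories are thus determined by the observation.

\subsection{Recovery of the sceneries}
Let $w$ be a Borel function on an interval $[0,T]$, which may depend on the trajectories and is almost surely bounded. Conditionally on the trajectories, define the Gaussian variable
$$\int w\,\dd X=\sum_{i=1}^m\int_{\bbR}L^{(i)}[w](x)\,\dd W^{(i)}(x)+\int w\,\dd B.$$
For a step function $w$, this is the obvious linear combination of increments of $X$. We have
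$$\|L^{(i)}[w]\|_2^2\leq\|L^{(i)}_T\|_\infty\|w\|_\infty\|w\|_1.$$
Since $H>1/2$, the conditional variance of $\int w\,\dd B$ is a constant times $\iint w(s)w(t)|t-s|^{2H-2}\dd s\,\dd t$.

Now let $w_N$ be obtained by averaging $w$ over the $2^N$ equal parts of $[0,T]$. Then $w_N\to w$ boundedly and almost everywhere, so $\int w_N\,\dd X\to\int w\,\dd X$ in probability. Consequently, if $w$ is determined by the observation, so is $\int w\,\dd X$.

\noindent{\it End of the proof of Theorem \ref{theo2} for $\beta=2$:}\ \ Let $A$ be a compact interval with rational endpoints, and let $\hat L$ be the local time of $\hat Y$. On the event $\{A\subset\hat O\}$, put
$$w(s)=\frac{1_A(\hat Y(s))}{\hat L_T(\hat Y(s))},\qquad s\leq T,$$
and put $w=0$ off this event. This function is bounded and is determined by the observation. On $\{A\subset\hat O\}$ we have $\hat L[w]=1_A$ by (\ref{carried}), so that $\int w\,\dd\Delta=\hat W(A)$. This recovers $\hat W$ on $\hat O$.

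The converse holds because $\Delta(t)=\int_{\hat O}\hat L_t\,\dd\hat W$ for $t\leq T$. $\Box$

\noindent{\it End of the proof of Theorem \ref{theo3}, and of Theorem \ref{theo1} for $\beta=2$:}\ \ Fix a user $i$ and a bounded interval $A$. Take $w(s)=1_A(Y^{(i)}(s))$ for $s\leq T$. Then $L^{(i)}[w]=1_AL^{(i)}_T$, and
$$\int w\,\dd X=\int_AL^{(i)}_T\,\dd W^{(i)}+R_T,$$
where $R_T$ collects the contributions of the other users and of the noise. The function $w$ is independent of these. The density of $Y(s)$ is bounded by $Cs^{-1/\alpha}$, so for $s<t$,
$$\bbE[w(s)w(t)]\leq Cs^{-1/\alpha}\min\big(1,(t-s)^{-1/\alpha}\big).$$
Together with (\ref{energy}), this gives
$$\bbE[R_T^2]\leq CT^\kappa\int_0^T\min(1,r^{-1/\alpha})\big(r^{-1/\alpha}+r^{2H-2}\big)\dd r,$$
where the term $r^{2H-2}$ is absent if $B=0$. The last bracket is integrable at $0$ and tends to $0$ at infinity. Hence $\bbE[R_T^2]=o(T^{2\kappa})$.

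By scaling, $T^{-\kappa}L_T(0)$ has the law of the positive variable $L_1(0)$. By scaling and continuity, $\sup_{x\in A}|L_T(x)/L_T(0)-1|\to0$ in probability. Therefore
\begin{equation}\label{average}
\frac1{L^{(i)}_T(0)}\int_0^T1_A\big(Y^{(i)}(s)\big)\,\dd X(s)\longrightarrow W^{(i)}(A)
\end{equation}
in probability as $T\to\infty$. There are only finitely many relabellings and reflections, so (\ref{average}) also holds for the normalised pairs. Its left side is then determined by the observation, and hence so is $\hat W^{(i)}(A)$. $\Box$

\section{Sceneries with jumps \\ Proof of Theorems \ref{theo1} and \ref{theo2} for $\beta<2$, and of Theorem \ref{theo4}}
In this section $0<\beta<2$, and $X$ denotes either $X_m$ or $\Gamma$. In the second case we put $m=1$, and the pairs $(a_j,L_j)$ are those of (\ref{gamma}). In the first case we enumerate the jumps of all the sceneries: if the $j$-th one is the jump of $W^{(i)}$ at $x$, we call $a_j$ its size and we put $L_j(t)=L^{(i)}_t(x)$.

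In both cases, for every non-negative functional $\Phi$,
\begin{equation}\label{campbell}
\bbE\sum_j\Phi(a_j,L_j)=m\int\lambda(\dd a)\int_{\bbR}\bbE\big[\Phi(a,L_\cdot(x))\big]\,\dd x.
\end{equation}
The $a_j$ are almost surely distinct. The measures $\dd L_j$ are almost surely mutually singular. This follows from (\ref{carried}) for two sites of the same user, and from (\ref{carried}) and (\ref{singular}) for two different users.

By (\ref{campbell}) and (\ref{moments}), for given $t$ and $\varepsilon$, only finitely many $j$ satisfy $|a_j|>\varepsilon$ and $L_j(t)>0$. For $p>\beta$ we have $\int_{|a|\leq\varepsilon}|a|^p\lambda(\dd a)=C\varepsilon^{p-\beta}$, and it follows that $\sum_j|a_j|^pL_j(t)<\infty$ almost surely.

\subsection{Power variations}
We write $u_+$ and $u_-$ for the positive and negative parts of $u$.

\begin{pr}\label{prPV}
Let $\max(1,\beta)<p<2$ and let $t$ be a dyadic time. As $h\to0$, in probability,
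\begin{equation}\label{pv}
h^{(1-p)\kappa}\sum_{0\leq kh<t}(D_kX)_\pm^p\longrightarrow c_p\sum_j(a_j)_\pm^p\,L_j(t).
\end{equation}
\end{pr}

We treat the positive parts, the other case being identical. For a sequence $u=(u_k)_{0\leq kh<t}$, put
$$N_h(u)=\Big(h^{(1-p)\kappa}\sum_k|u_k|^p\Big)^{1/p}.$$
This is a norm, and $|N_h(u_+)-N_h(u'_+)|\leq N_h(u-u')$. The following deterministic lemma handles the large jumps.

\begin{lem}\label{lemBig}
Let $f_1,\ldots,f_n$ be continuous non-decreasing functions on $[0,t]$, vanishing at $0$, whose Stieltjes measures are mutually singular. Suppose that, along a sequence of meshes,
$$h^{(1-p)\kappa}\sum_{0\leq kh<s}(D_kf_j)^p\longrightarrow c_pf_j(s)$$
for all $j$ and all dyadic $s\leq t$. Let $f=\sum_ja_jf_j$ with real $a_j$. Then, along the same sequence,
$$N_h\big((D_kf)_+\big)^p\longrightarrow c_p\sum_j(a_j)_+^pf_j(t).$$
\end{lem}
{\it Proof:}\ \ Let $\eta>0$. There are disjoint compact sets $K_j$ such that $\dd f_j$ gives mass less than $\eta$ to the complement of $K_j$. A short dyadic interval meets at most one of them. We can thus partition $[0,t)$ into sets $J_1,\ldots,J_n$, each a finite union of dyadic intervals, with $\dd f_j([0,t)\setminus J_j)<\eta$.

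For small $h$, put $u_k=a_jD_kf_j$ when $kh\in J_j$. By the hypothesis,
$$\limsup N_h(D_kf-u_k)\leq(c_p\eta)^{1/p}\sum_j|a_j|,\qquad N_h(u_+)^p\longrightarrow c_p\sum_j(a_j)_+^p\,\dd f_j(J_j).$$
Letting $\eta\to0$ completes the proof. $\Box$

\noindent{\it Proof of Proposition \ref{prPV}:}\ \ Since $\int L_t(x)\,\dd x=t$, equations (\ref{ito}) and (\ref{gamma}) give, for every $\varepsilon>0$,
$$X(t)=\sum_{|a_j|>\varepsilon}a_jL_j(t)+mb_\varepsilon t+X^\varepsilon(t),$$
where $X^\varepsilon$ is the compensated sum of the terms with $|a_j|\leq\varepsilon$. We study the three parts in turn.

By (\ref{campbell}) and (\ref{lln1}), for every dyadic $s$,
$$\bbE\sum_{|a_j|>\varepsilon}\Big|h^{(1-p)\kappa}\sum_{0\leq kh<s}(D_kL_j)^p-c_pL_j(s)\Big|^2\longrightarrow0.$$
So every sequence of meshes has a subsequence along which Lemma \ref{lemBig} applies almost surely to the first part. Hence (\ref{pv}) holds for this part, with the right side restricted to $|a_j|>\varepsilon$.

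The increments of the drift satisfy
$$N_h(mb_\varepsilon h)^p=t\,|mb_\varepsilon|^p\,h^{(p-1)(1-\kappa)}\longrightarrow0.$$

For $1\leq p\leq2$, the $p$-th moment of a compensated Poisson integral is at most a constant times the integral of the $p$-th power of the integrand against the intensity. This follows from the Burkholder--Davis--Gundy inequality and the subadditivity of $u\mapsto u^{p/2}$. We apply it to $X^\varepsilon$, conditionally on the trajectories when $X=X_m$. It gives
$$\bbE|D_kX^\varepsilon|^p\leq C\varepsilon^{p-\beta}\,\bbE\int_{\bbR}\ell_k(x)^p\,\dd x=C\varepsilon^{p-\beta}c_p\,h^{p\kappa+1/\alpha}.$$
Therefore $\bbE\big[N_h(D_kX^\varepsilon)^p\big]\leq Ct\varepsilon^{p-\beta}$, uniformly in $h$. We obtain (\ref{pv}) by letting first $h$ and then $\varepsilon$ go to $0$. $\Box$

\subsection{Recovery of the rewards}
Let $I$ be the interval on which $X$ is observed. By Proposition \ref{prPV}, the observation determines the countable family
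$$U=\Big(\sum_j(a_j)_\pm^p\,L_j(t)\Big),$$
indexed by the sign, the rational $p\in(\max(1,\beta),2)$ and the dyadic $t\in I$.

For fixed $t$, these numbers are values of the two-sided Laplace transforms of the measures which put mass $L_j(t)$ at $\log|a_j|$, for $a_j>0$ and for $a_j<0$ respectively. The transforms are finite and continuous on an interval of values of $p$, and so they characterise the measures. Moreover, the $a_j$ are distinct and the $L_j$ are continuous. Hence, on an event of probability one, two outcomes with the same $U$ have the same set
$$\cA=\Big\{\big(a_j,(L_j(t))_{t\in I}\big):\ L_j\not\equiv0\mbox{ on }I\Big\}.$$

\noindent{\it Proof of Theorem \ref{theo4}:}\ \ Take $X=\Gamma$ and $I=[0,T]$. Listing the elements of $\cA$ by decreasing $|a_j|$ makes it a random element of a standard Borel space. By Lemma \ref{lemLusin}, it is determined by the observation. The converse is clear from (\ref{gamma}). $\Box$

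\noindent{\it Proof of Theorems \ref{theo1} and \ref{theo2} for $\beta<2$:}\ \ Take $X=X_m$, in setting (a) or (b). The jumps of each scenery are almost surely dense, and each $\gamma^{(i)}(O^{(i)})$ is closed in $C(I)\setminus\{0\}$. So $\cC$ is the closure in $C(I)\setminus\{0\}$ of the set of second coordinates of $\cA$.

Consider two outcomes with the same $U$, in the intersection of our events of probability one. They have the same $\cA$, and hence the same $\cC$. By Proposition \ref{prRigid}(ii), they have the same normalised trajectories.

By Proposition \ref{prRigid}(i), the second coordinate of an element of $\cA$ corresponds to exactly one normalised user and one site. The first coordinate is then the jump of the scenery of this user at this site. So the normalised sceneries of the two outcomes have the same jumps, on $\bbR$ in setting (a) and on $\hat O$ in setting (b). By (\ref{ito}), which is preserved by reflection, the sceneries coincide there.

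Lemma \ref{lemLusin} now gives Theorem \ref{theo1} and the direct part of Theorem \ref{theo2}. The converse part follows, as before, from $\Delta(t)=\int_{\hat O}\hat L_t\,\dd\hat W$. $\Box$

\section{Prediction of the process $\Delta$ \\ Proof of Corollary \ref{cor1}}
Let $\cG$ be the $\sigma$-field generated by $Y$ on $[0,T]$ and by $W$ on $Y([0,T])$. Let $L'$ be the local time of $Y(T+\cdot)-Y(T)$. Then
$$\Delta(T+s)-\Delta(T)=\int_{\bbR}L'_s(x-Y(T))\,\dd W(x).$$
Since $\beta>1$, the process $W$ is centred, and $\bbE|\int f\,\dd W|\leq C\|f\|_\beta$ for deterministic $f$. Also $\bbE\|L'_s\|_\beta<\infty$ by (\ref{moments}).

Given $\cG$ and the whole path of $Y$, the part of the integral outside $Y([0,T])$ has mean zero. In the remaining part we can average over $L'$, which is independent of $W$ and of $Y$ on $[0,T]$, and which satisfies $\bbE L'_s(x)=G_s(x)$. Hence the right side of (\ref{pred}) is equal to $\bbE[\Delta(T+s)-\Delta(T)\,|\,\cG]$.

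The function $G_s$ is even, so this variable is unchanged by reflection of the pair $(Y,W)$. By Theorem \ref{theo2}, it is therefore determined by $(\Delta(t))_{t\leq T}$. Since this path is itself $\cG$-measurable, (\ref{pred}) follows. $\Box$

\end{document}
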